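\documentclass[12pt,preprint]{elsarticle}
\usepackage{amsmath,amssymb}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\avg}{avg}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newproof{proof}{Proof}

\begin{document}

\begin{frontmatter}
\title{Optimality of the repetition map between Hamming spaces below relative distance one half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $(\alpha,\beta)$-map takes binary words of length $k$ at relative distance above $\alpha$ to binary words of length $n=\rho k$ at relative distance above $\beta$. Repetition gives $\alpha=\beta$. Polyanskiy showed that this is asymptotically best possible for $\beta>1/2$, where codes have bounded size. For $\beta<1/2$ and $\rho>1$ the known bounds leave room for maps with $\alpha<\beta$, even when they are evaluated with the exact exponent of Delsarte's program.

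We prove that $\alpha\ge\beta$ whenever $\beta>1/2-c/\rho$, where $c>0$ is an absolute constant. For every integer $\rho$ this determines the optimal tradeoff on an interval of distances at which codes have positive rate. On this interval we also describe the maps attaining $\alpha=\beta$: they exist only for integer $\rho$, and they are approximately piecewise repetition maps. It follows that raising relative distance to $1/2-\epsilon$, by however little, multiplies the length by $\Omega(1/\epsilon)$. The proof is variational and applies to all maps into the unit sphere of $\RR^n$.
\end{abstract}

\begin{keyword}
Error-correcting codes \sep graph homomorphism \sep distance amplification \sep relative entropy
\end{keyword}
\end{frontmatter}

\section{Introduction}

Let $|x-x'|$ denote the Hamming distance on $\FF_2^k$. There are two classical ways to map $\FF_2^k$ into a longer space $\FF_2^n$ so that distant words stay distant. An error-correcting code pushes all distinct words apart, but only to a relative distance below $1/2$. The repetition map, which writes its input $n/k$ times, preserves every relative distance and so improves none. Polyanskiy~\cite{P} placed both in one family.

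\begin{definition}
We call $f:\FF_2^k\to\FF_2^n$ an $(\alpha,\beta)$-map if
\[ |x-x'|>\alpha k\quad\Longrightarrow\quad |f(x)-f(x')|>\beta n . \]
\end{definition}

If $\bar H(k,d)$ is the graph joining words at distance greater than $d$, these are the homomorphisms $\bar H(k,\alpha k)\to\bar H(n,\beta n)$.

Call $(\alpha,\beta)$ \emph{achievable at ratio $\rho$} if there are $(\alpha_k,\beta_k)$-maps, for infinitely many $k$, with $\alpha_k\to\alpha$, $\beta_k\to\beta$ and $n/k\to\rho$. Let $\alpha^*(\beta,\rho)$ be the least achievable $\alpha$; the minimum exists by a diagonal argument. Gilbert--Varshamov codes give $\alpha^*=0$ when $\beta<1/2$ and $\rho(1-h(\beta))\ge1$, where $h$ is the binary entropy. Repetition gives $\alpha^*\le\beta$ for integer $\rho$.

The motivating problem of~\cite[Section 5.4]{P} is to find what lies between these constructions. If the redundancy is too small for a code of distance $\beta$, can it still increase the distances that were already close to $\beta$? We show that for every $\rho$ there is an interval below $1/2$ on which it cannot.

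\subsection{Earlier work}

First, $\alpha^*\ge\beta$ is known for $\beta>1/2$ and all $\rho$~\cite[Theorem 3]{P}, and for $\rho\le1$~\cite[Theorem 1]{P}. In the remaining range the bounds of~\cite{P} come from Schrijver's $\theta$-function and from Kleitman's diameter theorem. Polyanskiy and Samorodnitsky~\cite{PS} sharpened them for linear maps. The relevant $\theta$-function is Delsarte's linear program~\cite{Sch}. Its classical estimate~\cite{MRRW} was recently improved in~\cite{OAI,AG}, and Salmon~\cite{Sal} has found its exact exponent. None of this determines $\alpha^*$ at a point with $\rho>1$, $\beta<1/2$ and $\alpha^*>0$, and we know of no earlier result that does.

Second, the same property appears under other names. An $(\alpha,\beta)$-map with $\alpha<\beta$ is a distance amplifier: it turns every code of distance above $\alpha$ into one of distance above $\beta$. The parity samplers of Ta-Shma~\cite{TS} are linear amplifiers of a similar kind. Error-reducing codes~\cite{Sp} and adversarial joint source-channel codes~\cite{KMP} are also $(\alpha,\beta)$-maps. For random erasures, Roozbehani and Polyanskiy~\cite{RP} found nonlinear codes that degrade more gracefully than any linear code, so there was reason to expect that nonlinearity might help here too.

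Finally, our proof borrows several ideas. Paying a little entropy to obtain a measure with small covariance is the theme of the decomposition theorems of Eldan~\cite{El} and Austin~\cite{Au}. Many nearly orthogonal replicas around one center appear in Subag's work on spin glasses~\cite{Su}. Lemma~\ref{lem:steer} is an approximate, weighted relative of the Frankl--R\"odl theorem~\cite{FR}. Comparing one optimization problem at two levels of accuracy resembles the proof of the strong regularity lemma~\cite{AFKS}.

\section{Main results}

Let $R_D$ be the exponent of Delsarte's program. The criteria of~\cite{P} show that an achievable pair with $0<\alpha,\beta<1/2$ satisfies
\begin{equation}\label{eq:old}
R_D(\alpha)\le\rho R_D(\beta),\qquad 1-h(\alpha/2)\le\rho\,\bigl(1-h(\beta/2)\bigr).
\end{equation}
The function $R_D$ is positive and continuous on $(0,1/2)$~\cite{Sal}. So for $\rho>1$ and any $\beta<1/2$, both inequalities hold for some $\alpha<\beta$. As $\beta\nearrow1/2$ they give
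\[ \alpha^*\ge\tfrac12-(\sqrt\rho+o(1))\bigl(\tfrac12-\beta\bigr), \]
see~\cite[Section 5.1]{P}. Our first theorem shows that the true slope is $1$ for integer $\rho$, and that there is no error term. Throughout, $c=10^{-17}$; we have not tried to optimize it.

\begin{theorem}\label{th:main}
Let $\rho\ge1$ and $\frac12-\frac c\rho<\beta\le\frac12$. For every $\alpha<\beta$ there is $\epsilon>0$ such that the following holds for all large $k$ and all $n\le\rho k$. For every $f:\FF_2^k\to\FF_2^n$, every set $X\subset\FF_2^k$ with $|X|\ge2^{(1-\epsilon)k}$ contains $x,x'$ with
\begin{equation}\label{eq:viol}
|x-x'|>\alpha k\quad\text{and}\quad|f(x)-f(x')|\le\beta n .
\end{equation}
\end{theorem}

Next we describe the case of equality. From now on a \emph{repetition map} is a map $\FF_2^k\to\FF_2^n$ in which each output bit is an input bit or its complement, and each input bit is used $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$ times.

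\begin{theorem}\label{th:rigid}
Let $\rho\ge1$ and $\frac12-\frac c\rho<\beta<\frac12$. Consider a sequence of $(\alpha_k,\beta_k)$-maps $f$ with $\alpha_k,\beta_k\to\beta$ and $n/k\to\rho$. Then $\rho$ is an integer. Moreover, there is a list of $2^{o(k)}$ repetition maps such that, for all but $o(2^k)$ words $x$, some $g$ in the list has $|f(x)-g(x)|=o(n)$.
\end{theorem}

Section 5.4 of~\cite{P} asks, for large $\beta$, whether optimal maps must resemble repetition and how $\alpha\approx\beta$ can be reached when $\rho$ is not an integer. Theorem~\ref{th:rigid} answers both questions just below $1/2$.

\begin{corollary}\label{cor:region}
If $\rho$ is a positive integer, then
\[ \alpha^*(\beta,\rho)=\beta\qquad\text{for all }\ \tfrac12-\tfrac c\rho<\beta<1 . \]
If $\rho>1$ is not an integer and $\frac12-\frac c\rho<\beta<\frac12$, then $\beta<\alpha^*(\beta,\rho)\le\beta\rho/\lfloor\rho\rfloor$.
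\end{corollary}

\begin{corollary}\label{cor:amp}
If $0\le\alpha<\frac12-\epsilon<\frac12$ and $(\alpha,\frac12-\epsilon)$ is achievable at ratio $\rho$, then $\rho\ge c/\epsilon$.
\end{corollary}

For example, taking distance $\frac12-2\epsilon$ to $\frac12-\epsilon$ requires $\rho=\Omega(1/\epsilon)$, while~\eqref{eq:old} gives only $\rho\ge4-o(1)$ as $\epsilon\to0$.

The theorems follow from a statement in which the target is a Euclidean sphere. Identify $\FF_2^k$ with the set of unit vectors $\Omega=\{\pm k^{-1/2}\}^k$, so that the inner product of two words is $1-2|x-x'|/k$.

\begin{theorem}\label{th:sphere}
Let $\rho\ge1$, $0<a\le2c/\rho$ and $b\le a$. For $k$ in an infinite set, let $X\subset\Omega$ have size $2^{k-o(k)}$, and let $f$ map $X$ into the unit sphere of $\RR^n$, where $n\le\rho k$. Suppose that for every fixed $t<a$,
\begin{equation}\label{eq:hyp}
\max\bigl\{\ip{f(x)}{f(x')}:\ x,x'\in X,\ \ip{x}{x'}\le t\bigr\}\le b+o(1).
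\end{equation}
Then $b=a$. Moreover, there are sets $S\subset X$ of size $2^{k-o(k)}$ and linear contractions $U:\RR^k\to\RR^n$ with $\max_{x\in S}\|f(x)-Ux\|=o(1)$.
\end{theorem}

Section~\ref{sec:meas} proves three lemmas about measures on $\Omega$. Section~\ref{sec:proofs} uses them to prove Theorem~\ref{th:sphere} and then deduces the other results. Section~\ref{sec:disc} discusses what remains open.

\section{Measures on the Hamming space}\label{sec:meas}

Let $f$ map $X\subset\Omega$ into the unit sphere of $\RR^n$. Put $N=k+n$ and
\[ z(x)=(x,f(x))\in\RR^N,\qquad Q=\mathrm{diag}(-I_k,I_n),\qquad Q(v,v')=\ip{v}{Qv'}. \]
Then $\|z(x)\|^2=2$, and
\[ Q(z(x),z(x'))=\ip{f(x)}{f(x')}-\ip{x}{x'} \]
is the quantity that we want to make nonnegative. It vanishes for $x=x'$. For matrices, $\|\cdot\|$ is the operator norm, and $\ip{\cdot}{\cdot}$ and $\|\cdot\|_F$ are the Frobenius inner product and norm.

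A \emph{measure} is a probability measure on $X$. We write $z_\nu=(m_\nu,y_\nu)$ and $\Sigma_\nu$ for the mean and covariance of $z(x)$ under $\nu$. Since $Q(z(x),z(x))=0$,
\begin{equation}\label{eq:trace}
Q(z_\nu,z_\nu)=-\tr Q\Sigma_\nu .
\end{equation}
Let $u$ be the uniform distribution on $\Omega$, let $D$ be relative entropy in nats, and put $\Delta(\nu)=D(\nu\|u)/k$. We use the following standard facts.
\begin{itemize}
\item Pinsker's inequality in each coordinate gives $\|m_\nu\|^2\le2\Delta(\nu)$.
\item By Marton's inequality~\cite{Ma}, one can couple $x\sim\nu$ and $x_0\sim u$ with expected Hamming distance at most $k\sqrt{\Delta(\nu)/2}$. That is,
\begin{equation}\label{eq:marton}
\EE\|x-x_0\|^2\le\sqrt{8\Delta(\nu)} .
\end{equation}
\item If $\nu'$ is $\nu$ conditioned on an event of probability $p$, then
\begin{equation}\label{eq:cond}
\Sigma_{\nu'}\preceq\frac{\Sigma_\nu}p,\qquad\|z_{\nu'}-z_\nu\|^2\le\frac{\|\Sigma_\nu\|}p,\qquad\Delta(\nu')\le\frac{\Delta(\nu)+1/k}p .
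\end{equation}
\item Under $\nu\times\nu'$, both $\ip{x}{x'}$ and $\ip{f(x)}{f(x')}$ have variance at most $\|\Sigma_\nu\|+\|\Sigma_{\nu'}\|$.
\end{itemize}

A \emph{gauge} is a symmetric matrix $R$ with $-R\preceq Q\preceq R$. Writing $\|v\|_R^2=\ip{v}{Rv}$, we have $|Q(v,v')|\le\|v\|_R\|v'\|_R$. A measure has \emph{$R$-size at most $\mu$} if there is $v\in\RR^N$ such that $\|z(x)-v\|_R^2\le\mu$ on its support. In that case $\tr R\Sigma_\nu\le\mu$. Small size in some gauge will mean that $f$ is nearly an isometry on the support.

Call $\nu$ \emph{$L$-concentrated} if $\ln\EE_\nu e^{\ip{v}{z(x)-z_\nu}}\le L\|v\|^2/(2k)$ for all $v$. This implies
\[ \Sigma_\nu\preceq\frac Lk I,\qquad\EE_\nu\ip{v}{z(x)-z_\nu}^4\le\frac{16L^2\|v\|^4}{k^2}. \]

\begin{lemma}\label{lem:conc}
Let $A\subset X$ be nonempty, let $\pi$ be a distribution on $\Omega$ that is positive on $A$, and let $\phi:A\to\RR$. Let $\eta,\delta>0$ and $H\succeq\delta I$. If $\nu$ maximizes
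\[ \EE_\nu\phi+\ip{z_\nu}{Hz_\nu}-\frac\eta kD(\nu\|\pi) \]
over measures on $A$, then $\nu$ is $\frac{\eta}{2\delta}$-concentrated.
\end{lemma}

\begin{proof}
At a measure $\nu'$ the functional equals $J_0(\nu')+\ip{z_{\nu'}-z_\nu}{H(z_{\nu'}-z_\nu)}$, where $J_0$ is an affine functional minus $\frac\eta kD(\nu'\|\pi)$. The quadratic term is of second order at $\nu$ and $J_0$ is concave, so $\nu$ also maximizes $J_0$. Hence $\nu$ is a Gibbs measure, and $J_0(\nu')=J_0(\nu)-\frac\eta kD(\nu'\|\nu)$. Maximality now gives
\[ \delta\|z_{\nu'}-z_\nu\|^2\le\frac\eta kD(\nu'\|\nu)\qquad\text{for all }\nu' . \]
As in~\cite{BG}, the variational formula for relative entropy yields
\[ \ln\EE_\nu e^{\ip{v}{z(x)-z_\nu}}=\sup_{\nu'}\bigl[\ip{v}{z_{\nu'}-z_\nu}-D(\nu'\|\nu)\bigr]\le\frac{\eta\|v\|^2}{4\delta k}.\quad\qed \]
\end{proof}

We will compute second variations along the measures $(1+\xi\varphi)\nu$, where $\EE_\nu\varphi=0$ and $|\xi|$ is small. The mean moves by $\xi\,\EE_\nu[\varphi z]$, and the coefficient of $\xi^2$ in the relative entropy is $\frac12\EE_\nu\varphi^2$. The next lemma handles nonlinear functions of $\ip{x}{x'}$.

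\begin{lemma}\label{lem:taylor}
Let $\nu,\nu'$ be $L$-concentrated, $\bar s=\ip{m_\nu}{m_{\nu'}}$ and $\psi\in C^2[-1,1]$. Let $(\varphi_i)_{i\le p}$ in $L^2(\nu)$ and $(\varphi_i')_{i\le p}$ in $L^2(\nu')$ have mean zero and Gram matrices of norm at most $B$. Let $G$ and $G'$ be the matrices with columns $\EE_\nu[\varphi_ix]$ and $\EE_{\nu'}[\varphi_i'x']$. Then
\[ \Bigl|\sum_i\EE\bigl[\varphi_i(x)\varphi_i'(x')\psi(\ip{x}{x'})\bigr]-\psi'(\bar s)\ip{G}{G'}\Bigr|\le\frac{8BL\|\psi''\|_\infty\sqrt p}{k}. \]
\end{lemma}

\begin{proof}
Put $s=\ip{x}{x'}$. Since $s-\bar s=\ip{x-m_\nu}{x'}+\ip{m_\nu}{x'-m_{\nu'}}$, its $L^4$ norm is at most $4\sqrt{L/k}$. Expand $\psi$ at $\bar s$. The constant term contributes $0$ and the linear term contributes $\psi'(\bar s)\ip{G}{G'}$. The remainder has $L^2$ norm at most $8L\|\psi''\|_\infty/k$, and $\sum_i\varphi_i(x)\varphi_i'(x')$ has $L^2$ norm at most $B\sqrt p$. Apply Cauchy--Schwarz. \qed
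\end{proof}

The last lemma moves the inner product of a pair to a prescribed value, at a cost proportional to the size of the measures. Put $c_1=10^{-7}$ and $C_1=10^6$.

\begin{lemma}\label{lem:steer}
Fix $\mu>0$ and $t\in[0,c_1]$, and let $k\to\infty$. Suppose that $\nu_1,\nu_2$ have $R$-size at most $\mu$ for a common gauge $R$, that $\Delta(\nu_j)\le c_1$, and that $\|\Sigma_{\nu_j}\|\to0$. Then there are $x_1,x_2\in X$ with $\ip{x_1}{x_2}=t+o(1)$ and
\[ Q(z(x_1),z(x_2))\ge Q(z_{\nu_1},z_{\nu_2})-C_1\mu\,\bigl|\ip{m_{\nu_1}}{m_{\nu_2}}-t\bigr|-o(1). \]
\end{lemma}

\begin{proof}
Write $z_j=z_{\nu_j}$ and $s_0=\ip{m_{\nu_1}}{m_{\nu_2}}$, so that $|s_0-t|\le3c_1$. Let $E_1$ be the set of $x\in\supp\nu_1$ with
\[ \nu_1(x)\le e^{3c_1k}u(x),\qquad|Q(z(x)-z_1,z_2)|\le\|\Sigma_{\nu_1}\|^{1/4}, \]
and define $E_2$ symmetrically. The positive part of $\ln(\nu_j/u)$ has mean at most $c_1k+1$. So Markov's and Chebyshev's inequalities give $\nu_j(E_j)\ge1/2$ for large $k$. Let $\pi_j$ be $\nu_j$ conditioned on $E_j$. Any measures $\nu_j'$ on $E_j$, with means $z_j'$, satisfy $\|z_j'-z_j\|_R\le2\sqrt\mu$. Therefore
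\begin{equation}\label{eq:s1}
\begin{split}
Q(z_1',z_2')&\le Q(z_1,z_2)+4\mu+o(1),\\
\Delta(\nu_j')&\le\tfrac1kD(\nu_j'\|\pi_j)+3c_1+o(1).
\end{split}
\end{equation}

Fix $0<\delta\le\min(c_1,\mu/100)$ and put $\psi(s)=\sqrt{(s-t)^2+\delta^2}$. Choose $\nu_1',\nu_2'$ on $E_1,E_2$ to maximize
\[ J=Q(z_1',z_2')-C_1\mu\,\EE_{\nu_1'\times\nu_2'}\psi(\ip{x}{x'})+\sum_{j=1,2}\Bigl(\delta\|z_j'\|^2-\frac{10^5\mu}kD(\nu_j'\|\pi_j)\Bigr). \]
Evaluating at $(\pi_1,\pi_2)$ and using~\eqref{eq:cond}, we get
\begin{equation}\label{eq:s2}
J\ge Q(z_1,z_2)-C_1\mu(|s_0-t|+\delta)-o(1).
\end{equation}
Together with~\eqref{eq:s1} this gives $D(\nu_j'\|\pi_j)/k\le5\cdot10^{-5}$, and so $\Delta(\nu_j')\le10^{-4}$ for large $k$. By Lemma~\ref{lem:conc} both measures are $L$-concentrated, with $L$ independent of $k$.

Couple $x\sim\nu_j'$ with $x_0\sim u$ as in~\eqref{eq:marton}. For $i\le k$ put $\varphi_{ji}(x)=\sqrt k\,\EE[x_{0,i}\mid x]$. These functions are conditional expectations of an orthonormal system, so their Gram matrix has norm at most $1$, and they have mean zero. Let $G_j$ have columns $\EE[\varphi_{ji}x]$, and let $v_{ji}=\EE[\varphi_{ji}z]$. Bessel's inequality gives
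\[ \|G_j-k^{-1/2}I\|_F^2\le\EE\|x-x_0\|^2\le\tfrac1{25},\qquad\sum_i\|v_{ji}\|_R^2\le\tr R\Sigma_{\nu_j'}\le\mu . \]
In particular $\ip{G_1}{G_2}\ge1/2$.

Now vary $\nu_1'$ along $\varphi_{1i}$ and $\nu_2'$ along $\pm\varphi_{2i}$. The second variation of $J$ is nonpositive, and the terms $\delta\|z_j'\|^2$ contribute nonnegatively to it. Hence
\[ \bigl|Q(v_{1i},v_{2i})-C_1\mu\,\EE[\varphi_{1i}(x)\varphi_{2i}(x')\psi(\ip{x}{x'})]\bigr|\le10^5\mu/k . \]
Sum over $i$ and apply Lemma~\ref{lem:taylor}. With $\bar s=\ip{m_{\nu_1'}}{m_{\nu_2'}}$ we obtain
\[ \tfrac12C_1\mu\,|\psi'(\bar s)|\le(10^5+1)\mu+o(1). \]
So $|\psi'(\bar s)|\le1/4$ for large $k$, which forces $|\bar s-t|\le\delta$.

Also $Q(z_1',z_2')\ge J-4\delta$. With probability $1-o(1)$, a pair drawn from $\nu_1'\times\nu_2'$ has $\ip{x_1}{x_2}=\bar s+o(1)$ and $Q(z(x_1),z(x_2))=Q(z_1',z_2')+o(1)$. Use~\eqref{eq:s2} and let $\delta\to0$ slowly. \qed
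\end{proof}

\section{Proofs of main results}\label{sec:proofs}

We begin with the idea. Suppose that a measure has size about $\mu$ in its best gauge. Then $Q$ typically has a positive direction in which the measure can be tilted, and the tilt increases $Q(z_\nu,z_\nu)$ by about $\mu/\rho$ per unit of $\Delta$. Lemma~\ref{lem:steer} and~\eqref{eq:hyp} limit the total gain to $O(\mu a)$. If $a\ll1/\rho$, the positive directions must therefore run out while $\Delta$ is still small, and at that point the size has dropped. Repeating this drives the size to $0$.

The difficulty is that a tilted measure can split into clusters, inside which inner products are much larger than $a$. We therefore tilt many concentrated measures at once and control only the inner products between different ones.

Until Theorem~\ref{th:sphere} is proved we work under its hypotheses. Apply Lemma~\ref{lem:steer} with $t<a$, use~\eqref{eq:hyp}, and let $t\nearrow a$. This shows that any $\nu_1,\nu_2$ as in that lemma satisfy
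\begin{equation}\label{eq:apriori}
Q(z_{\nu_1},z_{\nu_2})\le b-a+C_1\mu\,\bigl|\ip{m_{\nu_1}}{m_{\nu_2}}-a\bigr|+o(1).
\end{equation}

Fix $0<\mu\le2$ and a small $\delta>0$, and put
\[ \gamma=\frac\mu{100},\qquad\eta=\frac\mu{100\rho},\qquad\mathcal K=\Bigl\{\Sigma:\ 0\preceq\Sigma\preceq\frac2{\delta k}I,\ \tr\Sigma\le2\Bigr\}. \]

\begin{definition}
A \emph{core} is a triple $(w,\Gamma,\sigma)$, where $w\in\RR^n$, $\Gamma$ is a symmetric $N\times N$ matrix and $0\le\sigma\le a-\delta$. A \emph{flower} consists of a core and measures $\nu_1,\dots,\nu_M$, called \emph{petals} and not necessarily distinct, such that
\begin{enumerate}
\item $\Sigma_{\nu_\ell}\in\mathcal K$ and $\Delta(\nu_\ell)\le c_1$ for all $\ell$;
\item $\ip{m_{\nu_\ell}}{m_{\nu_j}}\le\sigma$ for all $\ell\ne j$;
\item all petals have $R$-size at most $\mu$, for one gauge $R$.
\end{enumerate}
The \emph{score} of a measure $\nu$ for a given core is
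\begin{align*}
\lambda(\nu)&=2\ip{w}{y_\nu}-\|w\|^2-(1+\gamma)\sigma-\eta\Delta(\nu)+g(\nu),\\
g(\nu)&=\delta\|z_\nu\|^2+\tfrac1{16}\delta^2k\bigl(2\ip{\Gamma}{\Sigma_\nu}-\|\Gamma\|_F^2\bigr).
\end{align*}
The \emph{value} of a flower is the least score of its petals.
\end{definition}

The term $g$ is a small regularizer. Its first part will make maximizers concentrated, and its second part will make their covariances homogeneous. Projecting $w$ onto the unit ball and $\Gamma$ onto $\mathcal K$ does not lower the score of any petal. If $\Gamma,\Sigma_\nu\in\mathcal K$, then
\begin{equation}\label{eq:g}
-\delta/4\le g(\nu)\le9\delta/4 .
\end{equation}

Consider sequences of flowers along which $k\to\infty$ and $M\to\infty$. Let $V(\mu)$ be the largest possible limit of their values, and call a sequence \emph{optimal} if its values tend to $V(\mu)$. When $V(\mu)>-\infty$, optimal sequences exist by a diagonal argument. An optimal sequence stays optimal if we delete petals while keeping $M\to\infty$.

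We abbreviate $z_{\nu_\ell},m_{\nu_\ell},y_{\nu_\ell},\Sigma_{\nu_\ell}$ to $z_\ell,m_\ell,y_\ell,\Sigma_\ell$. All $o(1)$ terms are uniform over petals, and constants in $O(\cdot)$ may depend on $\rho,\mu,\delta$.

\begin{lemma}\label{lem:sat}
Consider an optimal sequence. For every $\epsilon>0$ there is $M_\epsilon$ such that the following holds for all large $k$. Whenever $\|e\|\le1$ and $\|B\|_F\le\sqrt k$, all but at most $M_\epsilon$ petals satisfy
\[ |\ip{e}{y_\ell-w}|\le\epsilon\quad\text{and}\quad|\ip{B}{\Sigma_\ell-\Gamma}|\le\epsilon . \]
In particular, if $w$ is bounded then $\avg_\ell y_\ell=w+o(1)$.
\end{lemma}

\begin{proof}
We may assume that $B$ is symmetric. If the claim fails, then along a subsequence, after a change of sign, unboundedly many petals have $\ip{e}{y_\ell-w}>\epsilon$, or unboundedly many have $\ip{B}{\Sigma_\ell-\Gamma}>\epsilon$. Keep only these petals. In the first case replace $w$ by $w+\epsilon e$, which raises every score by at least $\epsilon^2$. In the second case replace $\Gamma$ by $\Gamma+\epsilon B/k$, which raises every score by at least $\delta^2\epsilon^2/16$. Either change contradicts the definition of $V(\mu)$. For the last claim take $e$ parallel to $\avg_\ell y_\ell-w$. \qed
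\end{proof}

\begin{lemma}\label{lem:upper}
If $V(\mu)>-\infty$, there is an optimal sequence with $\|w\|\le1$, $\Gamma\in\mathcal K$, $\ip{w}{y_\ell}=\|w\|^2+o(1)$ for all $\ell$, and
\begin{equation}\label{eq:w}
\|w\|^2\le b+o(1),\qquad\|w\|^2-\sigma\le b-a+C_1\mu a+o(1).
\end{equation}
Consequently
\begin{equation}\label{eq:V}
\begin{split}
V(\mu)&\le\|w\|^2-(1+\gamma)\sigma+3\delta+o(1),\\
V(\mu)&\le b-a+C_1\mu a+3\delta .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Project $w$ and $\Gamma$. By Lemma~\ref{lem:sat}, deleting $o(M)$ petals gives $\ip{w}{y_\ell}=\|w\|^2+o(1)$. The same lemma gives $\|w\|^2=\avg_{\ell\ne j}\ip{y_\ell}{y_j}+o(1)$.

For $\ell\ne j$, a pair drawn from $\nu_\ell\times\nu_j$ has $\ip{x}{x'}\le a-\delta/2$ with probability $1-o(1)$. So $\ip{y_\ell}{y_j}\le b+o(1)$ by~\eqref{eq:hyp}. Next, \eqref{eq:apriori} gives
\[ \ip{y_\ell}{y_j}-\sigma\le Q(z_\ell,z_j)\le b-a+C_1\mu\bigl(a-\ip{m_\ell}{m_j}\bigr)+o(1). \]
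Average over $\ell\ne j$ and use $\avg_{\ell\ne j}\ip{m_\ell}{m_j}\ge-1/(M-1)$. This proves~\eqref{eq:w}, and~\eqref{eq:V} follows from~\eqref{eq:g}. \qed
\end{proof}

The main step shows that the size can be divided by $4$ at almost no loss of value.

\begin{proposition}\label{prop:shrink}
Suppose that $\delta\le10^{-4}\mu a$ and $V(\mu)\ge-10^{-3}\mu a$. Then there is $d\ge0$ such that
\[ V(\mu/4)\ge V(\mu)+\tfrac12\eta d-3\delta , \]
and for infinitely many $k$ some measure $\nu$ with $\Delta(\nu)\le d+o(1)$ has size at most $\mu$ in some gauge.
\end{proposition}

\begin{proof}
Write $V=V(\mu)$ and take the sequence from Lemma~\ref{lem:upper}. By~\eqref{eq:w} and~\eqref{eq:V}, $(1+\gamma)\sigma\le a+3\delta+10^{-3}\mu a+o(1)$. Hence for large $k$
\begin{equation}\label{eq:sigma}
\sigma\le a-3\delta .
\end{equation}

\emph{Step 1: a smooth maximization problem.}
Let
\[ A_\ell=\{x\in\supp\nu_\ell:\ \ip{w}{f(x)-y_\ell}\le k^{-1/4}\}, \]
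so that $\nu_\ell(A_\ell)=1-o(1)$. Put $r=\ln\ln\min(k,M)$. Consider measures $\nu_\ell'$ on $A_\ell$, a vector $w'$ with $\|w'-w\|\le\delta$, and $\sigma'\in[\sigma,\sigma+\delta]$. Use primes for the means and covariances of the $\nu_\ell'$, and let $\lambda_\ell'$ be the score of $\nu_\ell'$ for the core $(w',\Gamma,\sigma')$. Choose these variables to maximize
\[ J=\avg_\ell\Bigl(\lambda_\ell'-\frac\delta4\|z_\ell'-z_\ell\|^2\Bigr)-\frac1r\avg_{\ell\ne j}\EE_{\nu_\ell'\times\nu_j'}\,e^{r(\ip{x}{x'}-\sigma')} . \]

One admissible choice is $w'=w$, $\sigma'=\sigma$, with $\nu_\ell'$ equal to $\nu_\ell$ conditioned on $A_\ell$. This conditioning changes the means by $o(1)$ and the covariances by $o(1)$ in trace norm. By~\eqref{eq:cond} and $k\|\Gamma\|\le2/\delta$, it lowers the scores by at most $o(1)$. Under $\nu_\ell\times\nu_j$ the variable $\ip{x}{x'}$ has mean at most $\sigma$ and variance $O(1/k)$, so the last term of $J$ is $O(1/r)$. Thus the maximum satisfies
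\begin{equation}\label{eq:J}
J\ge V-o(1).
\end{equation}

As a function of a single $\nu_\ell'$, the quantity $MJ$ has the form in Lemma~\ref{lem:conc}, with
\begin{equation}\label{eq:H}
H=\tfrac34\delta I-\tfrac18\delta^2k\,\Gamma\succeq\tfrac12\delta I .
\end{equation}
Since $\eta\le1$, every $\nu_\ell'$ is $\frac1\delta$-concentrated. In particular $\Sigma_\ell'\preceq I/(\delta k)$.

The definition of $A_\ell$ gives $2\ip{w'}{y_\ell'}-\|w'\|^2\le\|w\|^2+4\delta+o(1)$. By~\eqref{eq:w} and~\eqref{eq:g},
\[ \lambda_\ell'\le C_1\mu a-\eta\Delta(\nu_\ell')+7\delta+o(1). \]
So for large $k$,
\begin{equation}\label{eq:ent}
\lambda_\ell'\ge V-\delta\quad\Longrightarrow\quad\Delta(\nu_\ell')\le\frac{2C_1\mu a}{\eta}=200\,C_1\rho a\le4\cdot10^{-9}.
\end{equation}
This is where the assumption $a\le2c/\rho$ is essential.

\emph{Step 2: most of the maximizer is again an optimal flower.}
Put $p_{\ell j}=e^{r(\ip{m_\ell'}{m_j'}-\sigma')}$. All scores are at most $2$, so~\eqref{eq:J} and Jensen's inequality give $\avg_{\ell\ne j}p_{\ell j}=O(r)$. Hence, for fixed $0<\epsilon<\delta$, only $o(M^2)$ pairs have $\ip{m_\ell'}{m_j'}>\sigma'+\epsilon/4$.

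We claim that only $o(M)$ indices have $\lambda_\ell'\ge V+\epsilon$. Otherwise, along a subsequence, Tur\'an's theorem selects unboundedly many such indices with no exceptional pair among them. By~\eqref{eq:sigma} and~\eqref{eq:ent}, the corresponding measures form flowers with core $(w',\Gamma,\sigma'+\epsilon/4)$. Their value is at least $V+\epsilon/2$, which is impossible.

The claim gives $\avg_\ell(\lambda_\ell'-V)_+=o(1)$. Together with~\eqref{eq:J} this implies
\[ \avg_\ell\Bigl((V-\lambda_\ell')_++\frac\delta4\|z_\ell'-z_\ell\|^2\Bigr)=o(1). \]
So there is a set $\mathcal I$ of $M-o(M)$ indices on which $\lambda_\ell'\ge V-o(1)$ and $z_\ell'=z_\ell+o(1)$. For distinct $\ell,j\in\mathcal I$ we then have $\ip{m_\ell'}{m_j'}\le\sigma+o(1)$. Thus $(\nu_\ell')_{\ell\in\mathcal I}$ is a flower with core $(w',\Gamma,\sigma+o(1))$, and its value is at least $V+(1+\gamma)(\sigma'-\sigma)-o(1)$. It follows that these flowers form an optimal sequence and that $\sigma'=\sigma+o(1)$.

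Applying Lemma~\ref{lem:sat} to both optimal sequences gives $w'=w+o(1)$. So for large $k$ the constraints $\|w'-w\|\le\delta$ and $\sigma'\le\sigma+\delta$ are strict. In particular $\partial J/\partial\sigma'\le0$, and Jensen's inequality gives
\begin{equation}\label{eq:p}
\avg_{\ell\ne j}p_{\ell j}\le1+\gamma .
\end{equation}

\emph{Step 3: the second variation.}
Let $W$ be any $N\times N$ matrix with $\|W\|=O(\sqrt k)$, and let $W_i$ be its columns. For $\ell\in\mathcal I$ put $\varphi_{\ell i}(x)=\ip{W_i}{z(x)-z_\ell'}$. The Gram matrix $W^T\Sigma_\ell'W$ of these functions has norm $O(1)$. Separating the first $k$ rows from the last $n$, write
\[ \Sigma_\ell'W=\begin{pmatrix}G_\ell\\F_\ell\end{pmatrix},\qquad\Gamma W=\begin{pmatrix}G\\F\end{pmatrix}. \]
All these blocks have Frobenius norm $O(1)$. For $\ell\notin\mathcal I$ let $\varphi_{\ell i}$, $G_\ell$ and $F_\ell$ be zero.

For each $i$, vary every $\nu_\ell'$ along $\varphi_{\ell i}$, and at the same time move $w'$ along the $i$th column of $\avg_\ell F_\ell$. The terms $2\ip{w'}{y_\ell'}-\|w'\|^2$ contribute the squared norm of that column to the coefficient of $\xi^2$. The quadratic form~\eqref{eq:H} contributes nonnegatively. For the last term of $J$ we sum over $i$ and use Lemma~\ref{lem:taylor} with $\psi(s)=r^{-1}e^{r(s-\sigma')}$; the error is $O(re^rk^{-1/2})=o(1)$. Since $J$ is maximal,
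\begin{equation}\label{eq:second}
\bigl\|\avg_\ell F_\ell\bigr\|_F^2\le\avg_{\ell\ne j}p_{\ell j}\ip{G_\ell}{G_j}+\frac\eta{2k}\avg_{\ell\in\mathcal I}\tr W^T\Sigma_\ell'W+o(1).
\end{equation}

Now apply Lemma~\ref{lem:sat} to the primed flowers. If $\|Y\|_F=O(1)$, then $\|YW^T\|_F=O(\sqrt k)$. So for fixed $\epsilon>0$ we have $|\ip{Y}{\Sigma_\ell'W-\Gamma W}|\le\epsilon$ for all but boundedly many $\ell\in\mathcal I$, with a bound that is uniform in $Y$. This has three consequences.
\begin{itemize}
\item $\avg_\ell F_\ell=F+o(1)$ in Frobenius norm.
\item Taking $Y=W/k$, the entropy term in~\eqref{eq:second} is $\frac\eta{2k}\tr W^T\Gamma W+o(1)$.
\item For all but $O(M)$ pairs $\ell,j\in\mathcal I$,
\[ \ip{G_\ell}{G_j}=\|G\|_F^2+\ip{G}{G_\ell-G}+\ip{G_\ell}{G_j-G}\le\|G\|_F^2+2\epsilon . \]
The remaining pairs contribute $O(e^r/M)=o(1)$ to~\eqref{eq:second}.
\end{itemize}
Using~\eqref{eq:p} and letting $\epsilon\to0$, we obtain
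\begin{equation}\label{eq:stuck}
\tr W^T\Gamma Q\Gamma W=\|F\|_F^2-\|G\|_F^2\le\gamma\|G\|_F^2+\frac\eta{2k}\tr W^T\Gamma W+o(1).
\end{equation}

\emph{Step 4: a better gauge.}
Put
\[ \tau=(\mu/900)^2,\qquad\Gamma_\tau=\Gamma+\frac\tau NI,\qquad T=\Gamma_\tau^{1/2}Q\,\Gamma_\tau^{1/2}. \]
Let $\Pi$ be the projection onto the positive eigenspaces of $T$, and let $T_+=\Pi T$. Take $W=\Gamma_\tau^{-1/2}\Pi$, which has norm at most $\sqrt{N/\tau}$. Then
\[ \tr W^T\Gamma W\le N\le2\rho k,\qquad\|\Gamma W\|_F^2\le\tr\Gamma\le2, \]
\[ \|\Gamma_\tau^{1/2}\Pi\|_F\le2,\qquad\|\Gamma W-\Gamma_\tau^{1/2}\Pi\|_F=\frac\tau N\|W\|_F\le\sqrt\tau . \]
So the left side of~\eqref{eq:stuck} is at least $\tr T_+-4\sqrt\tau$, and
\[ \tr T_+\le2\gamma+\rho\eta+4\sqrt\tau+o(1). \]

The matrix $R'=\Gamma_\tau^{-1/2}|T|\,\Gamma_\tau^{-1/2}$ is a gauge. It has norm $O(1)$, since $\|T\|\le\|\Gamma_\tau\|=O(1/k)$. Moreover
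\[ \tr R'\Gamma\le\tr|T|=2\tr T_+-\tr Q\Gamma_\tau\le2\tr T_+-\tr Q\Gamma+\tau . \]
Both $R'$ and $Q$ have Frobenius norm $O(\sqrt k)$. By Lemma~\ref{lem:sat}, after deleting $o(M)$ indices from $\mathcal I$ we may replace $\Gamma$ by $\Sigma_\ell'$ on both ends of this chain, at a cost of $o(1)$. Next use~\eqref{eq:trace}, then~\eqref{eq:apriori} with $\nu_1=\nu_2=\nu_\ell'$, and then~\eqref{eq:ent}:
\[ -\tr Q\Sigma_\ell'=Q(z_\ell',z_\ell')\le C_1\mu\bigl(2\Delta(\nu_\ell')+a\bigr)+o(1)\le\frac\mu{100}. \]
Altogether, for $\ell\in\mathcal I$ and large $k$,
\[ \tr R'\Sigma_\ell'\le4\gamma+2\rho\eta+9\sqrt\tau+\frac\mu{100}+o(1)=0.08\,\mu+o(1)\le\frac\mu8 . \]

Let $\nu_\ell''$ be $\nu_\ell'$ conditioned on the event $\|z(x)-z_\ell'\|_{R'}^2\le\mu/4$, which has probability at least $1/2$. By~\eqref{eq:cond}, its covariance lies in $\mathcal K$, its mean is $z_\ell'+o(1)$, and
\[ \Delta(\nu_\ell'')\le2\Delta(\nu_\ell')+o(1)\le c_1 . \]
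So these measures, with core $(w',\Gamma,\sigma+o(1))$, form a flower for the parameter $\mu/4$. For this parameter $\gamma$ and $\eta$ are divided by $4$. By~\eqref{eq:g}, the score of $\nu_\ell''$ is at least
\[ \lambda_\ell'+\eta\Delta(\nu_\ell')-\tfrac14\eta\Delta(\nu_\ell'')-3\delta-o(1)\ge V+\tfrac12\eta\Delta(\nu_\ell')-3\delta-o(1). \]
Take $d$ to be a limit point of $\min_{\ell\in\mathcal I}\Delta(\nu_\ell')$. \qed
\end{proof}

\begin{proof}[Theorem~\ref{th:sphere}]
Fix $i\ge1$ and put $\mu_j=2\cdot4^{-j}$. Choose $\delta>0$ with $(6i+9)\delta\le10^{-4}\mu_{2i}a$.

Let $\nu$ maximize $\delta\|z_\nu\|^2-\Delta(\nu)$ over measures on $X$. Comparing with the uniform measure on $X$ gives $\Delta(\nu)\le2\delta+o(1)$, so $\|m_\nu\|^2\le5\delta$. Lemma~\ref{lem:conc} gives $\Sigma_\nu\in\mathcal K$. Every measure has size at most $2$ in the gauge $I$. So any number of copies of $\nu$, with core $(0,0,5\delta)$, form a flower, and $V(\mu_0)\ge-6\delta$.

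By induction, Proposition~\ref{prop:shrink} applies to $\mu_0,\dots,\mu_{2i-1}$ and gives $V(\mu_j)\ge-(6+3j)\delta$ for $j\le2i$. Keep the gain $\frac12\eta d$ from the step $j=i$, and compare with~\eqref{eq:V} for $\mu_{2i}$:
\[ \frac{\mu_i\,d}{200\rho}-(6+6i)\delta\le V(\mu_{2i})\le b-a+C_1\mu_{2i}a+3\delta . \]
Therefore
\[ (a-b)+\frac{\mu_i\,d}{200\rho}\le2C_1\mu_{2i}a . \]
Both terms on the left are nonnegative. Letting $i\to\infty$ gives $b=a$. We also get $d\le400\,C_1\rho a\,4^{-i}\le4^{-i}$.

So for infinitely many $k$ there is a measure with $\Delta\le4^{-i}+o(1)$ and size at most $\mu_i$ in some gauge $R$. The uniform measure $\nu$ on its support has the same two properties. Define operators on $L^2(\nu)$ by
\[ \mathcal X\varphi=\EE[\varphi\,(x-m_\nu)],\qquad\mathcal F\varphi=\EE[\varphi\,(f(x)-y_\nu)] . \]
Since $-R\preceq Q\preceq R$, the trace norm of $\mathcal F^*\mathcal F-\mathcal X^*\mathcal X$ is at most $\tr R\Sigma_\nu\le\mu_i$. The Powers--St\o rmer inequality~\cite{PSt} states that $\|A^{1/2}-B^{1/2}\|_F^2\le\tr|A-B|$ for $A,B\succeq0$. Combined with the polar decompositions of $\mathcal F$ and $\mathcal X$, it gives a contraction $U$ with
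\[ \EE_\nu\|f(x)-y_\nu-U(x-m_\nu)\|^2=\|\mathcal F-U\mathcal X\|_F^2\le\mu_i . \]
Also $\|m_\nu\|^2\le2\Delta(\nu)$, and $\|y_\nu\|^2\le\|m_\nu\|^2+\mu_i$ by~\eqref{eq:trace}. Hence $\EE_\nu\|f(x)-Ux\|^2\le C4^{-i}+o(1)$ with $C$ absolute. By Markov's inequality, half of the support satisfies twice this bound pointwise.

The argument applies to every $i$ and to every infinite subset of the given values of $k$. So for each $i$ its conclusion holds for all large $k$, and we may let $i\to\infty$ slowly. \qed
\end{proof}

\begin{proof}[Theorem~\ref{th:main}]
Increasing $\alpha$, we may assume $\frac12-\frac c\rho<\alpha<\beta$. If the theorem fails, there is a sequence of maps and of sets $X$ of size $2^{k-o(k)}$ with no pair satisfying~\eqref{eq:viol}. Embed $\FF_2^n$ as $\{\pm n^{-1/2}\}^n$. Then~\eqref{eq:hyp} holds with $a=1-2\alpha\in(0,2c/\rho)$ and $b=1-2\beta<a$. This contradicts Theorem~\ref{th:sphere}. \qed
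\end{proof}

\begin{proof}[Theorem~\ref{th:rigid}]
Let $X\subset\Omega$ be any sets with $|X|\ge2^k/k$. Apply Theorem~\ref{th:sphere} with $a=b=1-2\beta$ and a slightly larger $\rho$, obtaining $S$ and $U$. Couple a uniform $x\in S$ with $x_0\sim u$ as in~\eqref{eq:marton}. Then $\EE\|f(x)-Ux_0\|^2=o(1)$. So the linear forms $\phi_j(x_0)=\sqrt n\,(Ux_0)_j$ satisfy
\[ \avg_j\EE(|\phi_j|-1)^2=o(1). \]

The Friedgut--Kalai--Naor theorem~\cite{FKN} states that a $\pm1$-valued function with Fourier weight at least $1-\epsilon$ on level one agrees with a signed coordinate outside a set of measure $O(\epsilon)$. Apply it to the sign of each $\phi_j$. This gives a matrix $\tilde U$ with exactly one nonzero entry in each row, equal to $\pm\sqrt{k/n}$, such that
\[ \tfrac1k\|U-\tilde U\|_F^2=\EE\|(U-\tilde U)x_0\|^2=o(1). \]

Let column $i$ of $\tilde U$ have $n_i$ nonzero entries, so that its squared norm is $n_ik/n$. The columns of $U$ have norm at most $1$, so $\avg_i(n_ik/n-1)_+=o(1)$. Since $\avg_in_i=n/k$, it follows that $\avg_i|n_i-n/k|=o(1)$. Hence $\rho$ is an integer.

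Changing $o(n)$ rows now turns $\tilde U$ into a repetition map, which has bounded norm. Then $\EE\|f(x)-\tilde Ux\|^2=o(1)$. So $f$ is within Hamming distance $o(n)$ of this map on half of $S$.

The sets $X$ were arbitrary. Thus for every $\epsilon>0$ and all large $k$, every set of density at least $1/k$ contains $2^{(1-\epsilon)k}$ words on which $f$ is within $\epsilon n$ of one repetition map. Remove such subsets greedily until fewer than $2^k/k$ words remain. This takes at most $2^{\epsilon k}$ steps. Let $\epsilon\to0$ slowly. \qed
\end{proof}

\begin{proof}[Corollaries~\ref{cor:region} and~\ref{cor:amp}]
Theorem~\ref{th:main}, applied with slightly perturbed parameters, gives $\alpha^*\ge\beta$ for $\frac12-\frac c\rho<\beta\le\frac12$. For $\beta>\frac12$ this is~\cite[Theorem 3]{P}. Repeating the input $\lfloor\rho\rfloor$ times and padding with zeros gives $\alpha^*\le\beta\rho/\lfloor\rho\rfloor$. The minimum defining $\alpha^*$ is attained, so Theorem~\ref{th:rigid} gives the strict inequality for non-integer $\rho$.

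In Corollary~\ref{cor:amp} we may assume $\alpha>0$. The second inequality in~\eqref{eq:old} gives $\rho>1$, and the bound just proved then forces $\epsilon\ge c/\rho$. \qed
\end{proof}

\section{Discussion and open problems}\label{sec:disc}

\subsection{The width of the interval}

For integer $\rho\ge2$, let $(\frac12-\epsilon(\rho),1)$ be the largest interval on which repetition is optimal. Corollary~\ref{cor:region} and the Gilbert--Varshamov bound give
\[ \frac c\rho\le\epsilon(\rho)\le\frac{0.6}{\sqrt\rho}. \]
We have not determined the correct order. The two sides match the orders of the Elias--Bassalygo and Gilbert--Varshamov bounds for codes near distance $1/2$. Our pairs are drawn from products of measures with linear entropy deficit, much as in Elias's argument, and we do not expect such pairs to give more than $1/\rho$.

We conjecture that $\epsilon(\rho)=\rho^{-1/2+o(1)}$. This would say that any distance amplification near $1/2$ costs almost as much as encoding from scratch. A lower bound of larger order than $(\rho\log\rho)^{-1/2}$ would improve the order of the bound of~\cite{MRRW} for low-rate codes.

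\subsection{On error-reducing codes}

Suppose that $f$ has a decoder that turns any $\delta n$ channel errors into at most $Dk$ message errors. Then $f$ is a $(2D,2\delta)$-map~\cite[Section 1.1]{P}. It was known that asymptotically $D\ge\delta$ for $1/4<\delta<1/2$. By Theorem~\ref{th:main}, the same holds down to $\delta>\frac14-\frac c{2\rho}$ for every $\rho\ge1$. Thus a code of fixed rate stops reducing errors strictly before noise level $1/4$.

\subsection{On the optimal maps}

The list in Theorem~\ref{th:rigid} cannot be replaced by a single map. Take $\rho=2$, and send each $x$ either to $(x,x)$ or to $(x,\bar x)$, where $\bar x$ is the complement, choosing arbitrarily for each $x$. Images of different types are at distance exactly $n/2$, so this is a $(\beta,\beta)$-map for every $\beta<1/2$. We do not know whether a list of bounded length always suffices.

For non-integer $\rho$, our proof gives no explicit lower bound on $\alpha^*-\beta$. The exact value of $\alpha^*$ near $\beta=1/2$ remains open in that case.

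\end{document}
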